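\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\off}{off}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ms}{{\overline{M}}}
\newcommand{\tA}{{\widetilde{A}}}
\newcommand{\tB}{{\widetilde{B}}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\pn}{{\otimes n}}

\begin{document}
\title{Elementary Proofs for Steganography over Quantum Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tahmasbi and Bloch proved that a classical cypher can be hidden in a classical cover sent over a quantum channel whose noise is overestimated by the warden. We give a short, self-contained proof of their theorem, with the same message sizes, key sizes and errors. For a noiseless channel, the code is obtained by sorting eigenvalues. For a noisy channel, reliability and undetectability both follow from one truncation operator and the Cauchy--Schwarz inequality. The proof uses no hashing, smooth entropies, spectral pinching, hypothesis-testing bounds or interpolation, and it shows that the eigenvalue-counting terms in the theorem can be dropped. The same arguments give short proofs of the companion results on entanglement and quantum communication.
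\end{abstract}

\section{Introduction}
Steganography allows Alice to send Bob a secret \emph{cypher} inside a permitted \emph{cover} transmission, in such a way that a warden, Willie, notices nothing. Over a quantum channel, the cypher can be disguised as noise, as shown by Shaw and Brun~\cite{SB} and by Sutherland and Brun~\cite{SuB1,SuB2}. Tahmasbi and Bloch~\cite{TB} obtained one-shot results for general cover codes, assuming that Willie believes the channel to be noisier than it is. Their main theorem \cite[Theorem 1]{TB} hides a classical cypher in a classical cover, over a noiseless or a noisy channel. Three further theorems treat other pairs of tasks.

The proof in \cite{TB} imports several substantial results. Its noiseless part uses privacy amplification~\cite{Renner} and a R\'enyi bound on the smooth min-entropy~\cite{TCR}. Its noisy part uses a one-shot coding theorem~\cite{WR}, a hypothesis-testing bound proved by pinching~\cite{OH}, and a resolvability lemma~\cite{Hayashi}. Better tools for the noisy part have appeared since. Cheng~\cite{Cheng} reduces coding to binary testing through a trace inequality, after which the quantum Chernoff inequality~\cite{ACM} gives a R\'enyi bound. Cheng and Gao~\cite{CG} prove a R\'enyi bound for resolvability by complex interpolation. Wilde~\cite{Wilde} reduces resolvability to binary testing without pinching, and a further inequality is then needed to reach R\'enyi quantities. A proof assembled from these tools still needs separate machinery for coding and for resolvability.

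We prove the theorem directly from two lemmas.
\begin{enumerate}
\item For a noiseless channel, we sort the eigenvalues of the state that Willie expects and lower each block of $\ms$ consecutive eigenvalues to its smallest member. The cypher is the position within a block (Lemma~\ref{lm:sort}).
\item For a noisy channel, we split the identity into two sums of products of spectral projectors. These products are orthogonal in the Hilbert--Schmidt inner product, so the norms we need are computed exactly. This one splitting gives both coding and resolvability (Lemma~\ref{lm:cut}).
\end{enumerate}
The bounds of \cite{Cheng,CG} have better error exponents than Lemma~\ref{lm:cut}, but the theorem does not need them.

Several ingredients come from earlier work. The outer structure of the protocols is that of \cite{TB}. The random variable in Lemma~\ref{lm:cut} is due to Nussbaum and Szko{\l}a~\cite{NS}. Li~\cite{Li} built binary tests by truncating according to the ratio of eigenvalues, and Cheng and Liu~\cite{CL} bound testing errors in terms of the Nussbaum--Szko{\l}a distributions. The Gram matrix analysis of the square-root measurement goes back to \cite{HJSWW,Holevo}; see \cite{Montanaro,LL} for its block form. Truncation followed by a second-moment estimate is the usual plan for resolvability~\cite{Hayashi}. Lemma~\ref{lm:sort} is related to the deterministic randomness extraction of Vembu and Verd\'u~\cite{VV} and to Winter's entanglement concentration, described in \cite{HS}. Our main observation is that the truncation need not be a test, or even Hermitian. The raw sum of products of projectors is enough for both estimates.

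Sections~\ref{sec:not} and~\ref{sec:prob} fix the notation and the model. Section~\ref{sec:res} states the theorems, Section~\ref{sec:ex} gives an example, and Section~\ref{sec:proofs} contains the proofs.

\section{Notation}\label{sec:not}
Hilbert spaces are finite-dimensional, logarithms are in base two, and negative powers of an operator are taken on its support. We write $\norm{\cdot}_1$ and $\norm{\cdot}_2$ for the trace and Hilbert--Schmidt norms, and we use the Cauchy--Schwarz inequality in the form $\norm{YZ}_1\le\norm{Y}_2\norm{Z}_2$. For states $\rho,\rho'$ and $c\in[0,1]$, the triangle inequality gives
\begin{equation}\label{eq:dom}
\rho\ge c\rho'\quad\Longrightarrow\quad\norm{\rho-\rho'}_1\le2(1-c).
\end{equation}
The fidelity is $F(\rho,\sigma)=\norm{\sqrt\rho\sqrt\sigma}_1^2$. We denote by $\Phi^{(M)}$ the maximally entangled state of rank $M$, and by $\overline\Phi^{(M)}$ the state of two copies of a uniform classical variable with $M$ values.

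For a classical-quantum (cq) state $\rho_{XB}=\sum_xP_X(x)\ket x\bra x\otimes\rho_x$, the quantities used in \cite{TB} are
\begin{align*}
\aleph^a(X;B)_\rho&=-\tfrac1a\log\tr\big[\rho_{XB}(\rho_X\otimes\rho_B)^{a/2}\rho_{XB}^{-a}(\rho_X\otimes\rho_B)^{a/2}\big],\\
\beth^a(X;B)_\rho&=-\tfrac1a\log\sum\nolimits_xP_X(x)\tr\big[\rho_x^{1-a}\rho_B^a\big].
\end{align*}
For a state $\omega$ and $\zeta>0$, we put
\[
H^a(\omega)=-\tfrac1a\log\tr\omega^{1+a},\qquad
h(\omega,\zeta)=\sup_{0<a<1}\Big[H^a(\omega)-\tfrac4a\log\tfrac2\zeta\Big].
\]

\section{Problem Formulation}\label{sec:prob}
Alice and Bob are linked by $n$ uses of a channel $\calN_{A\to B}$. Willie believes that the channel is $\calN\circ\calM$, for some channel $\calM_{A\to A}$. He expects a given cover code, which would produce the output state $\rho^c$ on $B^n$. A \emph{stego code} performs the cover task and a cypher task over $\calN^\pn$, and its output state $\rho^s$ should be close to $\rho^c$. Classical messages and shared keys are uniform and independent. Errors and output states are averaged over them, and encoders may prepare mixed states. The types of codes are those of \cite{TB}; only the first is needed for the main theorem.
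\begin{itemize}
\item \textbf{Classical communication.} An $(M,\epsilon)^{\rm CC}$ code consists of input states $f(1),\dots,f(M)$ and a POVM $\{\Lambda^w\}$ on $B^n$ that recovers $w$ with error probability at most $\epsilon$.
\item \textbf{Entanglement sharing.} An $(M,\epsilon)^{\rm ES}$ code consists of a state $\rho_{\tA A^n}$, of which Alice keeps $\tA$, and a decoder $\calD_{B^n\to\tB}$. The final state has fidelity at least $1-\epsilon$ with $\Phi^{(M)}$.
\item \textbf{Quantum communication.} An $(M,\epsilon)^{\rm QC}_{\rm R}$ code consists of an encoder $\calE$ and a decoder $\calD$ for an $M$-dimensional system. The $n$-fold channel must be a sum of two completely positive maps, one of which, $\mathcal G$, satisfies $\calD\circ\mathcal G\circ\calE=c\,\id$ with $c\ge1-\epsilon$.
\item \textbf{Combined tasks.} An $(M,\ms,\epsilon)^{\text{ES-RS}}$ code is defined like an ES code, with target $\Phi^{(M)}\otimes\overline\Phi^{(\ms)}$. An $(M,\ms,\epsilon)^{\text{CC-ES}}$ code sends one of $M$ messages with error at most $\epsilon$ and leaves an average shared state within $\epsilon$ of $\Phi^{(\ms)}$ in trace norm. An $(M,\ms,\epsilon)^{\text{QC-CC}}$ code consists of $\ms$ codes of type $(M,\epsilon)^{\rm QC}_{\rm R}$ with a common decoder, which for every quantum input also identifies the encoder with error at most $\epsilon$.
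\end{itemize}

\section{Main Results}\label{sec:res}
The theorems are numbered as in \cite{TB}. We begin with the main one.

\begin{theorem}[classical cover, classical cypher]\label{th:cc}
Let the cover be an $(M,\epsilon)^{\rm CC}$ code $(f,\{\Lambda^w\})$ for $(\calN\circ\calM)^\pn$, and put $\rho^w=(\calN\circ\calM)^\pn(f(w))$.
\begin{enumerate}
\item Let $\calN=\id$, $\zeta>0$ and $\log\ms\le\min_wh(\rho^w,\zeta)$. There is a keyless $(M\ms,\zeta+2\sqrt{\zeta+\epsilon})^{\rm CC}$ stego code with $\norm{\rho^s-\rho^c}_1\le\zeta$.
\item Let $\calN$ be arbitrary and $\zeta,\xi\in(0,1)$. For each $w$, let $\sigma^w_{XA^n}$ be a cq state whose image $\sigma^w_{XB^n}$ under $\calN^\pn$ has marginal $\sigma^w_{B^n}=\rho^w$. With $\nu$ denoting the number of distinct eigenvalues, define
\begin{equation}\label{eq:Mw}
\log\ms_w=\sup_{0<a<1}\Big[\aleph^a(X;B^n)_{\sigma^w}-\tfrac1a\log\nu(\sigma^w_X\otimes\sigma^w_{B^n})-\tfrac4a\log\tfrac{12}\zeta\Big].
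\end{equation}
Let $\ms$ and $K$ be positive integers such that, for every $w$, we have $\ms\le\ms_w$ and
\begin{equation}\label{eq:K}
\log K\ge\inf_{a<0}\Big[\beth^a(X;B^n)_{\sigma^w}+\log\nu(\rho^w)+\big(2-\tfrac2a\big)\log\tfrac{12}\xi\Big]-\log\ms_w+1.
\end{equation}
There is an $(M\ms,\zeta+2\sqrt{\xi+\epsilon})^{\rm CC}$ stego code with $\log K$ bits of key and $\norm{\rho^s-\rho^c}_1\le\xi$.
\end{enumerate}
\end{theorem}

\begin{remark}
The proof uses only $\nu\ge1$. The theorem therefore remains true when both terms containing $\nu$ are deleted.
\end{remark}

The three companion results follow from the same constructions.

\begin{theorem}[classical cover, entanglement cypher]\label{th:cces}
Let the cover be as in Theorem~\ref{th:cc}, with $f(w)=f_1(w)\otimes f_2(w)$ on $n_1+n_2$ channel uses. Let $J$ and $K$ be a cypher size and a key size allowed by Theorem~\ref{th:cc} for the encoder $f_2$ with $\xi=\zeta$. Let $\phi^w_{RA^{n_1}}$ purify $\calM^{\otimes n_1}(f_1(w))$. Suppose that, for every $w$, local operations and one $J$-valued message from Alice to Bob bring $(\id_R\otimes\calN^{\otimes n_1})(\phi^w)$ within $\zeta$ of $\Phi^{(\ms)}$ in trace norm. Put $\gamma=\zeta+2\sqrt{\zeta+\epsilon}$. There is an $(M,\ms,\zeta+\gamma+2\sqrt\gamma)^{\textnormal{CC-ES}}$ stego code with $\log J+\log K$ bits of key and $\norm{\rho^s-\rho^c}_1\le\zeta$.
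\end{theorem}

\begin{remark}
In \cite{TB}, the distillation hypothesis is worded as an upper bound on $\ms$ by the largest distillable rank, while the proof uses protocols with target $\Phi^{(\ms)}$. We assume the latter form. It follows from the former when $\ms$ divides each largest rank, and we do not claim that it does in general.
\end{remark}

\begin{theorem}[entanglement cover, randomness cypher]\label{th:es}
Let $\calN=\id$, let the cover be an $(M,\epsilon)^{\rm ES}$ code $(\rho_{\tA A^n},\calD)$, and put $\omega=(\id\otimes\calM^\pn)(\rho_{\tA A^n})$. If $\log\ms\le h(\omega,\zeta)$, there is a keyless $(M,\ms,(\sqrt\epsilon+\zeta)^2)^{\textnormal{ES-RS}}$ stego code with $\rho^s=\rho^c$.
\end{theorem}

\begin{theorem}[quantum cover, classical cypher]\label{th:qc}
Let $\calN=\id$ and let the cover be an $(M,\epsilon)^{\rm QC}_{\rm R}$ code $(\calE,\calD)$ with $\calE$ isometric. Put $\omega=(\calM^c)^\pn(\calE(\one/M))$, where $\calM^c$ is complementary to $\calM$.\footnote{The normalization $\one/\ms$ printed in \cite[Theorem 4]{TB} is a misprint; the proof there uses $\one/M$.} If $\zeta>4\sqrt\epsilon$ and $\log\ms\le h(\omega,\zeta/2-2\sqrt\epsilon)$, there is a keyless $(M,\ms,\max(\zeta,\epsilon))^{\textnormal{QC-CC}}$ stego code with $\norm{\rho^s-\rho^c}_1\le2\epsilon+\zeta$ for every quantum input.
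\end{theorem}

\section{Example}\label{sec:ex}
Let $\calN=\id$, let each $f(w)$ be a product of pure qubit states, and let $\calM$ be the depolarizing channel that gives a pure input the eigenvalues $1-p$ and $p$, with $0<p<1/2$. The eigenvectors of $\rho^w$ are labeled by error patterns in $\{0,1\}^n$. The code constructed below lists these patterns by increasing weight. Bob decodes $w$, measures the pattern, and reads the cypher as its position in the list modulo $\ms$. For fixed $\zeta$, the choice $a=n^{-1/2}$ gives $nH_b(p)-O(\sqrt n)$ cypher bits, where $H_b$ is the binary entropy.

\section{Proofs}\label{sec:proofs}
\subsection{One-shot Results}
In Lemma~\ref{lm:sort} and Corollary~\ref{cor:renyi}, we argue as if the suprema and infima over $a$ were attained. This loses nothing: once $\zeta$ or $\xi$ is increased by any positive amount, the hypothesis holds at some $a$, and the conclusions pass to the limit.

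\begin{lemma}\label{lm:sort}
Let $\omega$ be a state with $\log\ms\le h(\omega,\zeta)$. Let $p_1\ge p_2\ge\dots\ge0$ be bounded termwise by the eigenvalues of $\omega$, listed in decreasing order and padded with zeros. Put $p_i'=p_{\ms\lceil i/\ms\rceil}$. Then $p'_i\le p_i$, all residue classes of $i$ modulo $\ms$ have the same $p'$-mass, and $\sum_i(p_i-p_i')\le\zeta^2/4$.
\end{lemma}
\begin{IEEEproof}
The sequence $p'$ is constant on consecutive blocks of length $\ms$, and $p_{i+\ms}\le p_i'\le p_i$. The lost mass is thus at most $\delta=p_1+\dots+p_\ms\le1$. By convexity of $u\mapsto u^{1+a}$, we have $\delta^2\le\delta^{1+a}\le\ms^a\tr\omega^{1+a}\le(\zeta/2)^4$.
\end{IEEEproof}

For the noisy case, fix a cq state $\rho_{XB}$, discard the symbols of probability zero, and work on the support of $\rho_B$. Write the spectral decompositions as $\rho_x=\sum_pp\,P_{x,p}$, including $p=0$, and $\rho_B=\sum_qq\,Q_q$. Following \cite{NS}, draw $(x,p,q)$ with probability $P_X(x)\,p\tr(P_{x,p}Q_q)$ and put $L=p/q$.

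\begin{lemma}\label{lm:cut}
Draw $x_1,\dots,x_N$ independently from $P_X$. Let $e$ be the smallest average error probability of a POVM for the states $\rho_{x_1},\dots,\rho_{x_N}$, and let $d=\norm{\frac1N\sum_i\rho_{x_i}-\rho_B}_1$. Then
\[
\E e\le3\sqrt\alpha\quad\text{and}\quad\E d\le3\sqrt\beta,\qquad\text{where}\quad
\alpha=\E\min\{1,N/L\},\quad\beta=\E\min\{1,L/N\}.
\]
\end{lemma}
\begin{IEEEproof}
Define
\[
T_x=\sum_{p>Nq}P_{x,p}Q_q,\qquad\text{so that}\qquad\one-T_x=\sum_{p\le Nq}P_{x,p}Q_q .
\]
For each $x$, the products $P_{x,p}Q_q$ are orthogonal in the Hilbert--Schmidt inner product. Hence $\norm{\sum c_{pq}P_{x,p}Q_q}_2^2=\sum|c_{pq}|^2\tr(P_{x,p}Q_q)$. Multiplying by $\rho_x$ on the left multiplies $c_{pq}$ by $p$, and multiplying by $\rho_B$ on the right multiplies it by $q$. Averaging over $x\sim P_X$ therefore gives
\begin{align}
\E\norm{\sqrt{\rho_x}(\one-T_x)}_2^2+N\,\E\norm{T_x\sqrt{\rho_B}}_2^2&=\alpha,\label{eq:alpha}\\
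\E\norm{\sqrt{\rho_x}\,T_x}_2^2+\tfrac1N\,\E\norm{\rho_x(\one-T_x)\rho_B^{-1/2}}_2^2&=\beta.\label{eq:beta}
\end{align}
From now on, write $\rho_i$ and $T_i$ for $\rho_{x_i}$ and $T_{x_i}$.

\emph{Resolvability.} Put $Y_i=\rho_i(\one-T_i)\rho_B^{-1/2}$. Since $\rho_i=\rho_iT_i+Y_i\sqrt{\rho_B}$ and $\E\rho_i=\rho_B$, the triangle and Cauchy--Schwarz inequalities give
\[
\E d\le2\,\E\norm{\sqrt{\rho_1}\,T_1}_2+\E\Big\|\frac1N\sum_i(Y_i-\E Y_i)\Big\|_2 .
\]
By independence, the last norm has second moment at most $\frac1N\E\norm{Y_1}_2^2$. Thus \eqref{eq:beta} yields $\E d\le3\sqrt\beta$.

\emph{Coding.} Let $C$ be the block column with entries $\sqrt{\rho_i}$, and let $D$ be the block diagonal matrix with the same entries. Then $\norm C_2=\norm D_2=\sqrt N$. Put $S=C^\dagger C=\sum_i\rho_i$ and $G=CC^\dagger=[\sqrt{\rho_i}\sqrt{\rho_j}]_{ij}$. We use the POVM $\Gamma^i=S^{-1/2}\rho_iS^{-1/2}$, completed arbitrarily on $\ker S$. Since $\sqrt G=CS^{-1/2}C^\dagger$, we have $\tr(\Gamma^i\rho_j)=\norm{(\sqrt G)_{ij}}_2^2$. With $Z=\sqrt G-D$, it follows that
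\begin{equation}\label{eq:PS}
Ne\le\tr Z^2\le\tr\big[|Z|(\sqrt G+D)\big]=\tr\big[\operatorname{sgn}(Z)(G-D^2)\big]\le\norm{G-D^2}_1 .
\end{equation}
The second step follows from $\sqrt G+D\ge\pm Z$ by taking the trace in an eigenbasis of $Z$, and the third from $G-D^2=\sqrt GZ+ZD$. This is the argument of Powers and St{\o}rmer~\cite{PS}.

Let $\off$ delete the diagonal blocks of a matrix. We have $\norm{\off Y}_1\le2\norm Y_1$, because the block diagonal part of $Y$ is an average of conjugates of $Y$ by diagonal sign matrices. Let $C'$ be the block column with entries $\sqrt{\rho_i}(\one-T_i)$, and put $O=\off[T_i\sqrt{\rho_j}]_{ij}$. Inserting $\one=(\one-T_i)+T_i$ between $\sqrt{\rho_i}$ and $\sqrt{\rho_j}$ gives
\[
G-D^2=\off G=\off(C'C^\dagger)+DO,\qquad\text{so}\qquad Ne\le\sqrt N\,\big(2\norm{C'}_2+\norm O_2\big).
\]
For $i\ne j$, independence gives $\E\norm{T_i\sqrt{\rho_j}}_2^2=\E\norm{T_i\sqrt{\rho_B}}_2^2$. By \eqref{eq:alpha}, both $\E\norm{C'}_2^2$ and $\E\norm O_2^2$ are therefore at most $N\alpha$, and $\E e\le3\sqrt\alpha$.
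\end{IEEEproof}

The R\'enyi quantities enter only as bounds on moments of $L$.

\begin{corollary}\label{cor:renyi}
In the setting of Lemma~\ref{lm:cut},
\begin{align}
\log N\le\sup_{0<a<1}\big[\aleph^a(X;B)_\rho-\tfrac4a\log\tfrac{12}\zeta\big]&\quad\Longrightarrow\quad\E e\le\zeta/4,\label{eq:pack}\\
\log N\ge\inf_{a<0}\big[\beth^a(X;B)_\rho+(2-\tfrac2a)\log\tfrac{12}\xi\big]&\quad\Longrightarrow\quad\E d\le\xi/4.\label{eq:cover}
\end{align}
\end{corollary}
\begin{IEEEproof}
We use $\min\{1,u\}\le u^s$ for $0\le s\le1$. With $\rho=\rho_{XB}$ and $\pi=\rho_X\otimes\rho_B$, Cauchy--Schwarz gives
\[
\E L^{-a/2}=\tr\big[\rho^{1/2}\cdot\rho^{-a/2}\pi^{a/2}\rho^{1/2}\big]\le\norm{\rho^{-a/2}\pi^{a/2}\rho^{1/2}}_2=2^{-a\aleph^a/2}.
\]
In the first case, therefore, $\alpha\le\E(N/L)^{a/2}\le(\zeta/12)^2$. In the second case, put $t=-a>0$. Then $\E L^t=2^{t\beth^a}$, and Jensen's inequality gives $\beta\le\E(L/N)^{t/(1+t)}\le(2^{\beth^a}/N)^{t/(1+t)}\le(\xi/12)^2$.
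\end{IEEEproof}

\subsection{Proof of Main Results}
\begin{IEEEproof}[Proof of Theorem~\ref{th:cc}]
In the noiseless case, set $K=1$ and $\xi=\zeta$. Let $s$ denote the key and $m$ the cypher. For each $w$, we construct channel inputs with outputs $\tau_{wsm}$, and POVMs $\{\Gamma_{ws}^m\}_m$, such that
\begin{equation}\label{eq:inner}
\E_{s,m}\tr\big[\tau_{wsm}(\one-\Gamma_{ws}^m)\big]\le\zeta/2,\qquad\norm{\E_{s,m}\tau_{wsm}-\rho^w}_1\le\xi .
\end{equation}

\emph{Noiseless channel.} If $\zeta\ge2$, any choice satisfies \eqref{eq:inner}. Otherwise, write $\rho^w=\sum_ip_i\ket i\bra i$ with $p_i$ decreasing. Lemma~\ref{lm:sort} gives $c=\sum_ip_i'\ge1-\zeta^2/4>0$. Alice encodes $m$ in the state $\frac\ms c\sum_{i\equiv m}p_i'\ket i\bra i$, where congruences are modulo $\ms$. These states have orthogonal supports, so they can be distinguished without error. Their average is at most $\rho^w/c$. By \eqref{eq:dom}, it is within $\zeta^2/2\le\zeta$ of $\rho^w$.

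\emph{Noisy channel.} Put $N=\ms\lfloor\ms_w/\ms\rfloor$, so that $\ms_w/2\le N\le\ms_w$. Draw a $K\times N$ table of independent symbols $x_{si}$ from $\sigma_X^w$. We apply Corollary~\ref{cor:renyi} to $\sigma^w_{XB^n}$. By \eqref{eq:Mw}, the bound \eqref{eq:pack} applies to each row. By \eqref{eq:K}, the bound \eqref{eq:cover} applies to the whole table of $NK$ symbols. If $\bar e$ is the average of the row errors and $d$ is the distance for the whole table, then $\E(\bar e/\zeta+d/\xi)\le1/2$. We can thus fix a table with $\bar e\le\zeta/2$ and $d\le\xi$. Given $s$ and $m$, Alice picks a uniform column $i\equiv m$ and sends the input state that $\sigma^w_{XA^n}$ attaches to $x_{si}$. The POVM $\{\Gamma^m_{ws}\}_m$ decodes $i$ in row $s$ and reduces it modulo $\ms$. Since $\ms$ divides $N$, the pair $(s,i)$ is uniform, and \eqref{eq:inner} holds.

\emph{Decoding both messages.} In either case, averaging \eqref{eq:inner} over $w$ gives $\norm{\rho^s-\rho^c}_1\le\xi$. It also shows that $\{\Lambda^w\}$ recovers $w$ with error at most $\epsilon+\xi$. As in \cite{TB}, Bob uses the POVM $\{\sqrt{\Lambda^w}\,\Gamma_{ws}^m\sqrt{\Lambda^w}\}_{w,m}$. For any state $\tau$ and $0\le\Lambda,\Gamma\le\one$,
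\begin{align*}
\tr\big[\tau(\one-\sqrt\Lambda\,\Gamma\sqrt\Lambda)\big]
&=\tr[\tau(\one-\Lambda)]+\norm{\sqrt{\one-\Gamma}\sqrt\Lambda\sqrt\tau}_2^2\\
&\le\tr[\tau(\one-\Lambda)]+2\norm{\sqrt{\one-\Gamma}\sqrt\tau}_2^2+2\norm{(\one-\sqrt\Lambda)\sqrt\tau}_2^2\\
&\le3\tr[\tau(\one-\Lambda)]+2\tr[\tau(\one-\Gamma)],
\end{align*}
because $(\one-\sqrt\Lambda)^2\le\one-\Lambda$. Bob's error is therefore at most $\min\{1,\zeta+3(\epsilon+\xi)\}\le\zeta+2\sqrt{\epsilon+\xi}$.
\end{IEEEproof}

This completes the proof of the main theorem. We turn to the companion results.

\begin{IEEEproof}[Proof of Theorem~\ref{th:cces}]
We use the protocol of \cite{TB}, with the states and POVMs of \eqref{eq:inner} for the encoder $f_2$ and cypher size $J$. Alice prepares $\phi^w$ and performs her part of the distillation on $R$, obtaining a message $j$. She sends $A^{n_1}$, followed by the encoding of $m=j+s'\bmod J$, where $s'$ is a second key. The value $m$ is uniform and independent of $j$. Given $(w,s,m)$, Bob's state is therefore $(\calN\circ\calM)^{\otimes n_1}(f_1(w))\otimes\tau_{wsm}$. These states satisfy \eqref{eq:inner} for the whole cover, with the POVMs $\one\otimes\Gamma^m_{ws}$. The last step of the previous proof gives $\norm{\rho^s-\rho^c}_1\le\zeta$ and a POVM, not depending on $s'$, that finds $(w,m)$ with error at most $\gamma$.

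Bob performs this POVM with the square roots of its elements as Kraus operators. Condition on $(w,s,s',j)$. Let $\tau$ be the state on $\tA B^n$, let $\Theta$ be the correct POVM element, and put $g=1-\tr\tau\Theta$. The state and outcome after the measurement differ in trace norm from $\tau$ with the correct outcome by at most
\[
g+\norm{\tau-\sqrt\Theta\,\tau\sqrt\Theta}_1\le g+2\norm{(\one-\sqrt\Theta)\sqrt\tau}_2\le g+2\sqrt g,
\]
as in Winter's gentle measurement lemma~\cite{Winter}. By concavity, the average of this bound is at most $\gamma+2\sqrt\gamma$. Bob subtracts $s'$ and finishes the distillation, which adds an error of at most $\zeta$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:es}]
Alice prepares a purification of $\omega$ and keeps $\tA$ and the purifying system $E$. Hence $\rho^s=\rho^c$. Bob applies an isometric extension of $\calD$ and keeps its environment $H$. Let $\ket\psi$ be the resulting vector on $\tA\tB EH$, and take a Schmidt decomposition
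\[
\ket v=(\bra{\Phi^{(M)}}\otimes\one_{EH})\ket\psi=\sum_i\sqrt{p_i}\,\ket i_E\ket i_H,\qquad p_1\ge p_2\ge\cdots.
\]
Then $\sum_ip_i\ge1-\epsilon$ and $\tr_H\ket v\bra v\le\psi_E$. Since $\psi_E$ has the nonzero eigenvalues of $\omega$, Lemma~\ref{lm:sort} applies by the min-max principle and gives $c=\sum_ip_i'\ge1-\epsilon-\zeta^2/4$.

Each party measures $i$ modulo $\ms$; Alice can do so before transmitting. If $c>0$, put $\ket{v'}=\sum_i\sqrt{p'_i/c}\,\ket i\ket i$. The measurements map $\ket{\Phi^{(M)}}\ket{v'}$ exactly to $\Phi^{(M)}\otimes\overline\Phi^{(\ms)}$, and the overlap of this vector with $\ket\psi$ is $\sum_i\sqrt{p_ip'_i/c}\ge\sqrt c$. By monotonicity, the final fidelity is at least $c$, a bound that also holds when $c=0$. The error is thus at most $\epsilon+\zeta^2/4\le(\sqrt\epsilon+\zeta)^2$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:qc}]
If $\epsilon+\zeta^2/4\ge1$, then $\zeta>1$ and $2\epsilon+\zeta\ge2$, so any code will do. Assume otherwise. Since $h$ increases in its second argument, $\log\ms\le h(\omega,\zeta)$.

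We start with the argument of Knill and Laflamme~\cite{KL}. Let $\mathcal G$ be the corrected part of $\calM^\pn$, and let $\{F_i\}$ and $\{D_k\}$ be Kraus operators of $\mathcal G\circ\calE$ and $\calD$. Each $D_kF_i$ is a Kraus operator of a multiple of $\id$, hence a scalar. Thus each $F_i^\dagger F_j=\sum_k(D_kF_i)^\dagger D_kF_j$ is a scalar. After a unitary change of Kraus operators, the nonzero ones are $F_i=\sqrt{p_i}\,V_i$, where the $V_i$ are isometries with orthogonal ranges, $p_1\ge p_2\ge\cdots$, and $\sum_ip_i\ge1-\epsilon$.

Extend $\{F_i\}$ to a Kraus representation of $\calM^\pn\circ\calE$. Since $\calE$ is isometric, the environment state $[\tr(F_iF_j^\dagger)/M]_{ij}$ of this representation has the nonzero eigenvalues of $\omega$. It contains $\operatorname{diag}(p_i)$ as a principal submatrix. Lemma~\ref{lm:sort} therefore applies by the min-max principle and gives $c'=\sum_ip'_i\ge1-\epsilon-\zeta^2/4>0$.

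To send the cypher $m$, Alice uses the encoder $\rho\mapsto\frac{\ms}{c'}\sum_{i\equiv m}p_i'V_i\rho V_i^\dagger$. Bob measures which of the orthogonal ranges contains his state, applies the corresponding $V_i^\dagger$, and outputs $i$ modulo $\ms$. He recovers both messages exactly. For every input we have $\rho^c\ge c'\rho^s$, so \eqref{eq:dom} gives $\norm{\rho^s-\rho^c}_1\le2\epsilon+\zeta^2/2\le2\epsilon+\zeta$.
\end{IEEEproof}

\end{document}
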